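\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathrm{bv}_0}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Np}{\operatorname{N}_p}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Balls and spheres of non-reflexive Banach spaces]{Uniform homeomorphisms between the ball and the sphere of non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benyamini asked whether the unit ball of an infinite-dimensional Banach space is uniformly homeomorphic to its unit sphere. We give a positive answer for every non-reflexive space with no $\ell_1$ spreading model, and for every space containing such a space. No complemented subspace is needed. The homeomorphism can be taken bi-H\"older for non-reflexive spaces that have non-trivial type or are asymptotically uniformly smooth. Its modulus can be taken arbitrarily close to linear for non-reflexive asymptotic-$c_0$ spaces. The proof rests on a bi-Lipschitz map from $\ell_\infty$ onto a half-space, built from Pitman's transform, that moves each sequence by a sequence of bounded variation.
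\end{abstract}

\maketitle

\section{Introduction}

In 1983, Benyamini and Sternfeld \cite{BS} proved that the closed unit ball $B_X$ of an infinite-dimensional normed space $X$ admits a Lipschitz retraction onto its unit sphere $S_X$. Benyamini then asked whether $B_X$ and $S_X$ are bi-Lipschitz, or at least uniformly, homeomorphic (see Problem 2.2 in \cite{Ben}). A differentiation argument shows that the Lipschitz question has a negative answer for the space of Gowers and Maurey \cite{GM}, but this argument says nothing about the uniform question. For a long time both questions were open even for Hilbert space, where Ives \cite{Ives} showed that the Lipschitz one amounts to mapping the space onto a closed half-space.

Progress came recently. Hamad proposed a bi-Lipschitz homeomorphism for Hilbert space, and a uniform one for spaces with a complemented copy of $\ell_p$, $1\leq p<\infty$ (we quote these results from \cite{Zhang}). Zhang \cite{Zhang} then obtained bi-Lipschitz homeomorphisms for all spaces with a complemented copy of $c_0$ or of $\ell_p$, $1\leq p\leq\infty$, $p\neq2$. In each of these results, the space has a classical sequence space as a direct summand.

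Here we remove this requirement for a large class of non-reflexive spaces. We prove the following.

\begin{theorem}\label{main}
Let $X$ be a Banach space. Assume that $X$ contains a bounded sequence which has no weakly convergent subsequence and generates a spreading model that is not equivalent to the unit vector basis of $\ell_1$.\\
Then $B_X$ and $S_X$ are uniformly homeomorphic.
\end{theorem}

In particular, this answers the uniform question for every non-reflexive space with no $\ell_1$ spreading model. The proof also gives explicit moduli of continuity (see Section \ref{sec def} for the definitions).

\begin{theorem}\label{moduli}
Let $X$ be a Banach space and $E$ a non-reflexive closed subspace of $X$.\\
$(i)$ If $E$ has type $p\in(1,2]$, or belongs to the class $\Np$ for some $p\in(1,\infty)$, then there is a bijection $F:B_X\to S_X$ such that $F$ and $F^{-1}$ are $(1-\frac1p)$-H\"older.\\
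$(ii)$ If $E$ is asymptotic-$c_0$, then $B_X$ and $S_X$ are $\varphi$-homeomorphic for every unbounded gauge $\varphi$.\\
$(iii)$ If $E$ is isomorphic to $c_0$, then $B_X$ and $S_X$ are bi-Lipschitz homeomorphic.
\end{theorem}

Assertion $(i)$ covers all non-reflexive asymptotically uniformly smooth spaces. Assertion $(ii)$ means that the modulus of continuity can be $t\varphi(1/t)$ in both directions, however slowly $\varphi$ tends to infinity. It applies to spaces that contain neither $c_0$ nor any $\ell_p$, such as those of \cite{BLMS} and \cite{Fov}.

We do not settle Benyamini's question for all Banach spaces. Our method gives nothing for reflexive spaces, nor for the non-reflexive spaces that fail the assumption of Theorem \ref{main}.

Section \ref{sec def} collects the terminology. The homeomorphism is built in Section \ref{sec half}, from a discrete form of Pitman's transform $2M-X$ \cite{Pit}. Explicit formulas for $c_0$ and $\ell_\infty$ are already in \cite{Zhang}. The point of ours is that it moves each sequence by a null sequence of bounded variation, and that such displacements can be carried out inside any non-reflexive space. They are uniformly continuous as soon as alternating sums are small. This last mechanism is the one that Kalton \cite{Kal} used to show that non-reflexive spaces with the alternating Banach--Saks property fail his property $\mathcal Q$. In Section \ref{sec classes}, we estimate alternating sums and deduce the two theorems above.

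\section{Definitions and notation}\label{sec def}

\subsection{Basic definitions}
We work with real scalars, a complex space being regarded as a real one. We write $\N=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$. If $X$ is a Banach space, $\R\times X$ carries the norm $\|(t,x)\|=|t|+\|x\|$. A map $H$ between cones is \textit{homogeneous} if $H(\lambda x)=\lambda H(x)$ for all $\lambda\geq0$.

We denote by $\bv$ the space of null sequences $b=(b_n)_{n\in\N}$ such that
\[ \Var(b)=\sum_{n=0}^\infty|b_n-b_{n+1}|<\infty. \]
A non-increasing null sequence $b$ belongs to $\bv$ and satisfies $\Var(b)=b_0$.

For $s\in\ell_\infty$, we put $\overline s=\limsup_n s_n$ and $\underline s=\liminf_n s_n$. These two numbers do not change when a null sequence is added to $s$.

\subsection{Gauges}
A \textit{gauge} is a concave non-decreasing function $\varphi:\R_+\to\R_+$ such that $\varphi(1)>0$ and $\lim_{u\to\infty}\varphi(u)/u=0$. We associate with it the modulus
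\[ \omega_\varphi(t)=t\,\varphi(1/t)\quad(t>0),\qquad\omega_\varphi(0)=0. \]
The function $\omega_\varphi$ is non-decreasing and continuous at $0$. It satisfies $\omega_\varphi(2t)\leq2\omega_\varphi(t)$ for all $t\geq0$, and
\begin{equation}\label{lin}
t\leq\frac{2}{\varphi(1)}\,\omega_\varphi(t)\qquad\text{for }0\leq t\leq2,
\end{equation}
because $\varphi(1/2)\geq\varphi(1)/2$.

\begin{definition}
Let $\varphi$ be a gauge.\\
$\bullet$ Two bounded metric spaces are \textit{$\varphi$-homeomorphic} if there are a bijection $F$ between them and $K>0$ such that $K\omega_\varphi$ is a modulus of continuity for both $F$ and $F^{-1}$.\\
$\bullet$ A sequence $(x_n)_{n\in\N}$ in a Banach space is \textit{$\varphi$-alternating} if
\[ \Big\|\sum_{j=1}^k(-1)^jx_{n_j}\Big\|\leq\varphi(k) \]
for all $k\geq1$ and all $n_1<\dots<n_k$.
\end{definition}

A $\varphi$-alternating sequence is bounded by $\varphi(1)$, and its subsequences are $\varphi$-alternating. Constant gauges correspond to bi-Lipschitz homeomorphisms, and $\varphi(u)=u^{1/p}$ corresponds to the H\"older exponent $1-\frac1p$.

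\subsection{Spreading models}
Let $(e_j)_{j\geq1}$ be the canonical basis of $c_{00}$. A bounded sequence $(x_n)_{n\in\N}$ \textit{generates a spreading model} if the limit
\[ \Big\|\sum_{j=1}^ka_je_j\Big\|=\lim_{\substack{n_1\to\infty\\ n_1<\dots<n_k}}\Big\|\sum_{j=1}^ka_jx_{n_j}\Big\| \]
exists for all $k\geq1$ and all $a_1,\dots,a_k\in\R$. This formula defines a seminorm on $c_{00}$ which is \textit{spreading}: it does not change when $e_1,\dots,e_k$ are replaced by $e_{i_1},\dots,e_{i_k}$ with $i_1<\dots<i_k$. By a theorem of Brunel and Sucheston \cite{BrS}, every bounded sequence has a subsequence that generates a spreading model. We say that $X$ \textit{has no $\ell_1$ spreading model} if no sequence $(e_j)$ obtained from $X$ in this way is equivalent to the unit vector basis of $\ell_1$.

\subsection{Type and asymptotic properties}
A Banach space $X$ has \textit{type} $p\in(1,2]$ if there is $T>0$ such that, for all $y_1,\dots,y_k\in X$, the average of $\|\sum_j\varepsilon_jy_j\|$ over all choices of signs is at most $T(\sum_j\|y_j\|^p)^{1/p}$.

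Let $\cof(X)$ be the set of closed subspaces of finite codimension in $X$, and let $p\in(1,\infty]$. Following Causey \cite{Cau}, we say that $X$ belongs to the class $\Np$ if there is $K>0$ such that, for every $k\geq1$,
\[ \exists X_1\in\cof(X)\ \forall y_1\in B_{X_1}\ \cdots\ \exists X_k\in\cof(X)\ \forall y_k\in B_{X_k},\quad\Big\|\sum_{j=1}^ky_j\Big\|\leq Kk^{1/p}. \]
For $p=\infty$, the right-hand side is $K$, and we obtain the \textit{asymptotic-$c_0$} spaces. Every asymptotically uniformly smooth space belongs to $\Np$ for some $p\in(1,\infty)$ (see \cite{Raja} and \cite{Cau}).

\section{From the space to a half-space}\label{sec half}

\subsection{A homeomorphism of $\ell_\infty$}
The aim of this subsection is the following statement.

\begin{prop}\label{hotel}
There are $K>0$ and a homogeneous bi-Lipschitz bijection $\Phi:\ell_\infty\to\R_+\times\ell_\infty$ of the form
\[ \Phi(s)=\big(\tau(s),\,s+b(s)\big), \]
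where $b(s)\in\bv$ and $\Var(b(s))\leq K\|s\|_\infty$ for all $s\in\ell_\infty$.
\end{prop}

We shall use two monotone sequences. The first one is defined, for $s\in\ell_\infty$, by
\[ U(s)_n=\sup_{k\geq n}s_k-\overline s. \]
The sequence $U(s)$ is non-increasing and tends to $0$, and
\begin{equation}\label{recU}
U(s)_n=\max\big(U(s)_{n+1},\,s_n-\overline s\big).
\end{equation}
For the second one, consider the cone
\[ C=\{r\in\ell_\infty\,;\ r_n\geq\underline r\text{ for all }n\in\N\}. \]
Given $(t,r)\in\R_+\times C$, we define $m=m(t,r)$ by
\begin{equation}\label{recm}
m_0=t,\qquad m_{n+1}=\min\big(m_n,\,r_n-\underline r\big).
\end{equation}
Since $\inf_n(r_n-\underline r)=0$, this sequence is also non-increasing and tends to $0$. The maps $U$ and $m$ are homogeneous and $2$-Lipschitz with values in $\ell_\infty$.

We start with Pitman's transform and its inversion formula.

\begin{lemma}\label{pitman}
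For $s\in\ell_\infty$ and $M=U(s)$, let
\[ \Pi(s)=\big(M_0,\,(M_n+M_{n+1}-s_n)_{n\in\N}\big). \]
Then $\Pi$ is a bijection from $\ell_\infty$ onto $\R_+\times C$, and
\[ \Pi^{-1}(t,r)=(m_n+m_{n+1}-r_n)_{n\in\N},\qquad\text{where }m=m(t,r). \]
\end{lemma}

\begin{proof}
If $\alpha,\beta,\gamma,\delta$ are real numbers with $\gamma+\delta=\alpha+\beta$, then $\min(\alpha,\delta)=\alpha+\beta-\max(\beta,\gamma)$. Hence
\begin{equation}\label{minmax}
\alpha=\max(\beta,\gamma)\iff\beta=\min(\alpha,\delta).
\end{equation}

Let $s\in\ell_\infty$, $M=U(s)$ and $(t,r)=\Pi(s)$. As $M$ is a null sequence, $\underline r=-\overline s$, so that
\[ (s_n-\overline s)+(r_n-\underline r)=M_n+M_{n+1}. \]
By \eqref{recU} and \eqref{minmax}, $M_{n+1}=\min(M_n,r_n-\underline r)$. In particular $r_n-\underline r\geq M_{n+1}\geq0$. Thus $r\in C$ and $m(t,r)=M$, and the announced formula recovers $s$ from $(t,r)$.

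Conversely, let $(t,r)\in\R_+\times C$, $m=m(t,r)$ and $s_n=m_n+m_{n+1}-r_n$. Then $\overline s=-\underline r$, and \eqref{recm} and \eqref{minmax} give $m_n=\max(m_{n+1},s_n-\overline s)$. Iterating, we get
\[ m_n=\max\Big(m_N,\ \max_{n\leq k<N}(s_k-\overline s)\Big)\qquad\text{for all }N>n. \]
Letting $N\to\infty$ yields $m_n=\max(0,U(s)_n)=U(s)_n$. Therefore $\Pi(s)=(t,r)$.
\end{proof}

We now want to map $C$ onto $\R_+\times C$. Shifting the coordinates would do it, but the displacement of the shift does not have bounded variation. Instead, we will map both $C$ and $\R_+\times C$ onto the cone
\[ D=\big\{(t,r)\in\R\times\ell_\infty\,;\ U(r)_0\leq2t\text{ and }U(r)_{n+1}\leq2(r_n-\underline r)\text{ for all }n\in\N\big\}. \]
Since $U(r)\geq0$, we have $D\subset\R_+\times C$.

\begin{lemma}\label{PiC}
We have $\Pi(C)=D$.
\end{lemma}

\begin{proof}
Let $(t,r)\in\R_+\times C$, $m=m(t,r)$ and $s=\Pi^{-1}(t,r)$. Then $\underline s=-\overline r$, so $s\in C$ if and only if
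\[ r_k-\overline r\leq m_k+m_{k+1}=\min\big(2m_k,\ m_k+r_k-\underline r\big)\qquad\text{for all }k\in\N. \]
The inequality $r_k-\overline r\leq m_k+r_k-\underline r$ always holds. Hence $s\in C$ if and only if $r_k-\overline r\leq2m_k$ for all $k$. As $m_k$ is the minimum of $t$ and of the numbers $r_n-\underline r$ with $n<k$, this means that
\[ r_k-\overline r\leq2t\ \text{ for all }k,\qquad\text{and}\qquad r_k-\overline r\leq2(r_n-\underline r)\ \text{ for all }n<k. \]
Taking suprema over $k$, we find exactly the conditions defining $D$.
\end{proof}

\begin{lemma}\label{Sigma}
The map $\Sigma(u,v)=\big(u+U(v)_0,\ v+U(v)\big)$ is a bijection from $\R_+\times C$ onto $D$, and
\[ \Sigma^{-1}(t,r)=\big(t-\tfrac12U(r)_0,\ r-\tfrac12U(r)\big). \]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{scale}
U\big(s+\lambda U(s)\big)=(1+\lambda)U(s)\qquad\text{for all }s\in\ell_\infty\text{ and }\lambda>-1.
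\end{equation}
Let $M=U(s)$ and $r=s+\lambda M$, so that $\overline r=\overline s$. For $k\geq n$,
\[ r_k-\overline r=(s_k-\overline s)+\lambda M_k\leq(1+\lambda)M_k\leq(1+\lambda)M_n. \]
Thus $0\leq U(r)_n\leq(1+\lambda)M_n$, which settles the case $M_n=0$. If $M_n>0$, then $\sup_{k\geq n}s_k$ exceeds $\overline s$, so it is attained at some $k\geq n$. For this $k$ we have $s_k-\overline s=M_k=M_n$, and both inequalities above are equalities. This proves \eqref{scale}.

By \eqref{scale} with $\lambda=1$ and $\lambda=-\frac12$, the two formulas of the statement define mutually inverse bijections of $\R\times\ell_\infty$. Consequently, $(t,r)\in\Sigma(\R_+\times C)$ if and only if
\begin{equation}\label{image}
U(r)_0\leq2t\qquad\text{and}\qquad U(r)_n\leq2(r_n-\underline r)\ \text{ for all }n\in\N.
\end{equation}
Since $U(r)_{n+1}\leq U(r)_n$, condition \eqref{image} implies that $(t,r)\in D$. Conversely, if $(t,r)\in D$, then $r_n-\underline r\geq0$, so $r_n-\overline r\leq r_n-\underline r\leq2(r_n-\underline r)$. Together with \eqref{recU} and the definition of $D$, this gives \eqref{image}.
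\end{proof}

\begin{proof}[Proof of Proposition \ref{hotel}]
By the three lemmas, $\Psi=\Pi^{-1}\circ\Sigma^{-1}\circ\Pi$ is a bijection from $C$ onto $\ell_\infty$. For $s\in\ell_\infty$, write $\Pi(-s)=(t,r)\in\R_+\times C$ and set
\[ \Phi(s)=\big(t,\Psi(r)\big). \]
Then $\Phi$ is a bijection from $\ell_\infty$ onto $\R_+\times\ell_\infty$. The formulas for $\Pi$, $\Sigma$ and their inverses show that these four maps are homogeneous and Lipschitz, so $\Phi$ is homogeneous and bi-Lipschitz.

To compute $\Phi(s)$, we start from $-s$ and apply $\Pi$, $\Pi$, $\Sigma^{-1}$ and $\Pi^{-1}$ in turn. Each of the three maps $\Pi^{\pm1}$ changes the sign of the sequence variable and adds two non-increasing null sequences to it. The map $\Sigma^{-1}$ subtracts one non-increasing null sequence from it. The second component of $\Phi(s)$ is therefore $s+b(s)$, where $b(s)$ is a signed sum of seven non-increasing null sequences. Each of them is a homogeneous Lipschitz function of $s$ with values in $\ell_\infty$, so its variation, which is its first term, is at most a constant multiple of $\|s\|_\infty$.
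\end{proof}

\subsection{Transfer to a non-reflexive space}
The next lemma is classical and goes back to James \cite{Jam64} and Pe{\l}czy\'nski. We recall its short proof.

\begin{lemma}\label{james}
Let $(x_n)_{n\in\N}$ be a bounded sequence in a Banach space $X$, with no weakly convergent subsequence. After passing to a subsequence, there is a bounded sequence $(f_k)_{k\in\N}$ in $X^*$ such that $f_k(x_n)=1$ if $k\leq n$ and $f_k(x_n)=0$ if $k>n$.
\end{lemma}

\begin{proof}
We may assume that the $x_n$ are distinct and that $\inf_n\|x_n\|>0$. By the Eberlein--\v{S}mulian theorem, the set $\{x_n\,;\,n\in\N\}$ is not relatively weakly compact. A bounded set that is bounded away from $0$ and not relatively weakly compact contains a basic sequence (see Theorem 1.5.6 in \cite{AK}). So we may assume that $(x_n)$ is basic. Its coordinate functionals $x_n^*$ are then bounded on the closed linear span $W$ of $(x_n)$.

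Since $(x_n)$ is not weakly null, we may also assume that $\sum_n|1-f(x_n)|<\infty$ for some $f\in W^*$. The functional $g=f+\sum_n(1-f(x_n))x_n^*\in W^*$ satisfies $g(x_n)=1$ for all $n$. Let $Q_k$ be the basis projection of $W$ onto the closed linear span of $(x_n)_{n\geq k}$. It remains to take for $f_k$ a Hahn--Banach extension of $g\circ Q_k$.
\end{proof}

Given such sequences, we define two linear maps by
\[ R:\left\{\begin{array}{lll}X&\to&\ell_\infty\\ x&\mapsto&(f_k(x))_{k\in\N}\end{array}\right.
\qquad\text{and}\qquad
P:\left\{\begin{array}{lll}\bv&\to&X\\ b&\mapsto&\sum_{n=0}^\infty(b_n-b_{n+1})x_n.\end{array}\right. \]
The operator $R$ is bounded, and $\|Pb\|\leq\Var(b)\sup_n\|x_n\|$. Moreover $f_k(Pb)=\sum_{n\geq k}(b_n-b_{n+1})=b_k$, that is,
\begin{equation}\label{RP}
RPb=b\qquad\text{for all }b\in\bv.
\end{equation}
In general $P$ is not bounded for the supremum norm. The following estimate is a substitute.

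\begin{lemma}\label{interp}
Assume that $(x_n)_{n\in\N}$ is $\varphi$-alternating. Let $\delta,V>0$ and let $b\in\bv$ satisfy $\|b\|_\infty\leq\delta$ and $\Var(b)\leq V$. Then
\[ \|Pb\|\leq2\delta\,\varphi\Big(\frac{V}{2\delta}\Big). \]
\end{lemma}

\begin{proof}
For $t>0$, let $\chi^t$ be the indicator function of $\{n\,;\,b_n>t\}$. For $t<0$, let $\chi^t$ be the opposite of the indicator function of $\{n\,;\,b_n<t\}$. These sequences are finitely supported, and $b_n=\int_{-\delta}^\delta\chi^t_n\,dt$. For each $t\neq0$, $\chi^t_n$ is a non-decreasing function of $b_n$, so that
\[ |b_n-b_{n+1}|=\int_{-\delta}^\delta|\chi^t_n-\chi^t_{n+1}|\,dt. \]
Summing over $n$ gives $\int_{-\delta}^\delta\Var(\chi^t)\,dt=\Var(b)\leq V$. By Fubini's theorem, $Pb=\int_{-\delta}^\delta P\chi^t\,dt$.

For a fixed $t$, the non-zero numbers among the $\chi^t_n-\chi^t_{n+1}$ are equal to $\pm1$, they alternate in sign, and there are $\Var(\chi^t)$ of them. Hence $\|P\chi^t\|\leq\varphi(\Var(\chi^t))$. By Jensen's inequality,
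\[ \|Pb\|\leq\int_{-\delta}^\delta\varphi\big(\Var(\chi^t)\big)\,dt\leq2\delta\,\varphi\Big(\frac{V}{2\delta}\Big).\qedhere \]
\end{proof}

We can now prove the result from which Theorems \ref{main} and \ref{moduli} will follow.

\begin{theorem}\label{general}
Let $\varphi$ be a gauge and let $X$ be a Banach space containing a $\varphi$-alternating sequence with no weakly convergent subsequence.\\
$(i)$ There are $K>0$ and a homogeneous bijection $H:X\to\R_+\times X$ such that $K\omega_\varphi$ is a modulus of continuity for both $H$ and $H^{-1}$ on the vectors of norm at most $1$.\\
$(ii)$ $B_X$ and $S_X$ are $\varphi$-homeomorphic.
\end{theorem}

\begin{proof}
$(i)$ We apply Lemma \ref{james} to the given sequence and define $R$ and $P$ as above. Let $\Phi$, $\tau$ and $b$ be given by Proposition \ref{hotel}. For $x\in X$ and $(t,y)\in\R_+\times X$, put
\[ H(x)=\big(\tau(Rx),\ x+Pb(Rx)\big),\qquad G(t,y)=y-Pb\big(\Phi^{-1}(t,Ry)\big). \]
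Both maps are homogeneous. Let us check that they are inverse to each other.\\
$\bullet$ If $(t,y)=H(x)$, then $Ry=Rx+b(Rx)$ by \eqref{RP}. Thus $(t,Ry)=\Phi(Rx)$, and $G(t,y)=y-Pb(Rx)=x$.\\
$\bullet$ Let $x=G(t,y)$ and $s=\Phi^{-1}(t,Ry)$, so that $\tau(s)=t$ and $s+b(s)=Ry$. By \eqref{RP}, $Rx=Ry-b(s)=s$. Thus $H(x)=(t,x+Pb(s))=(t,y)$.

The map $b$ is Lipschitz for the supremum norm, since $\Phi$ is. So there is $L>0$ such that, for all distinct $x,x'\in B_X$, the sequence $\beta=b(Rx)-b(Rx')$ satisfies
\[ \|\beta\|_\infty\leq L\|x-x'\|\qquad\text{and}\qquad\Var(\beta)\leq2L. \]
Lemma \ref{interp} gives $\|P\beta\|\leq2L\,\omega_\varphi(\|x-x'\|)$. The other terms in the definition of $H$ are Lipschitz, and \eqref{lin} yields the estimate for $H$. The same argument applies to $G$, because $(t,y)\mapsto\Phi^{-1}(t,Ry)$ is Lipschitz and vanishes at $0$.

$(ii)$ By $(i)$ and homogeneity, there is $K'\geq1$ such that $\|x\|/K'\leq\|H(x)\|\leq K'\|x\|$ for all $x\in X$. Let
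\[ S^+=\{(t,y)\in\R_+\times X\,;\ t+\|y\|=1\}. \]
The maps $x\mapsto H(x)/\|H(x)\|$ and $z\mapsto G(z)/\|G(z)\|$ are mutually inverse bijections between $S_X$ and $S^+$. Since $u\mapsto u/\|u\|$ is $2K'$-Lipschitz on the vectors of norm at least $1/K'$, the spaces $S_X$ and $S^+$ are $\varphi$-homeomorphic. Finally, $y\mapsto(1-\|y\|,y)$ is a $2$-Lipschitz bijection from $B_X$ onto $S^+$ whose inverse is $1$-Lipschitz. The result follows.
\end{proof}

The same assumption makes finite-dimensional summands invisible in the uniform structure of the ball.

\begin{corollary}\label{codim}
Let $X$ be as in Theorem \ref{general} and let $Y\in\cof(X)$. Then $B_X$, $S_X$, $B_Y$ and $S_Y$ are mutually uniformly homeomorphic. Moreover, there is a uniformly continuous involution $J$ of $B_X$ such that $\inf_{x\in B_X}\|J(x)-x\|>0$.
\end{corollary}

\begin{proof}
Let $(x_n)$ be the given sequence and write $x_n=y_n+z_n$, with $y_n\in Y$ and $z_n$ in a fixed finite-dimensional complement of $Y$. After passing to a subsequence, $\sum_n\|z_n-z\|<\infty$ for some $z$, so the alternating sums of $(z_n)$ are uniformly bounded. Hence $(y_n)$ is $K\varphi$-alternating for some $K$, and it has no weakly convergent subsequence. Thus Theorem \ref{general} applies to $Y$.

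By induction on the codimension, it is now enough to show that $S_Y$ and $S_X$ are uniformly homeomorphic when $Y$ is a hyperplane. Let us write $A\approx A'$ when there is a homogeneous bijection between the cones $A$ and $A'$ which is, as well as its inverse, uniformly continuous on bounded sets. Doubling the polar angle shows that $\R_+^2\approx\R\times\R_+$. Therefore
\[ Y\approx\R_+\times Y\approx\R_+^2\times Y\approx\R\times\R_+\times Y\approx\R\times Y\approx X, \]
and we normalize as in the proof of Theorem \ref{general} $(ii)$.

For the last assertion, take $J(x)=F^{-1}(-F(x))$, where $F:B_X\to S_X$ is a uniform homeomorphism. We have $\|F(J(x))-F(x)\|=2$ for all $x$, and the uniform continuity of $F$ gives the lower bound.
\end{proof}

\section{Spaces with small alternating sums}\label{sec classes}

\subsection{Proofs of the main results}
Let $(x_n)_{n\in\N}$ be a bounded sequence generating a spreading model $(e_j)_{j\geq1}$. We put
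\[ A=\sup_n\|x_n\|,\qquad d_j=e_{2j-1}-e_{2j},\qquad\sigma(k)=\Big\|\sum_{j=1}^kd_j\Big\|,\qquad\sigma(0)=0. \]
Note that $\|d_j\|\leq2A$. We first pass from the spreading model back to the sequence.

\begin{lemma}\label{extract}
Let $\varphi$ be an unbounded gauge such that $\sigma(k)\leq\varphi(k)$ for all $k$. Then $(x_n)$ has a subsequence which is $K\varphi$-alternating for some $K>0$.
\end{lemma}

\begin{proof}
For each $i\in\N$, only finitely many integers $l$ satisfy $\varphi(l)\leq i$. After passing to a subsequence, we may therefore assume that
\[ \Big\|\sum_{j=1}^l(x_{n_{2j-1}}-x_{n_{2j}})\Big\|\leq\sigma(l)+1\qquad\text{whenever }\varphi(l)\leq n_1<\dots<n_{2l}. \]
Let $k\geq1$ and $n_1<\dots<n_k$. At most $\varphi(k)+1$ of these indices are smaller than $\varphi(k)$. We discard them, and we also discard the last index if the number of remaining ones is odd. Up to a sign, what is left of the alternating sum has the above form, with $l\leq k$. Hence
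\[ \Big\|\sum_{j=1}^k(-1)^jx_{n_j}\Big\|\leq A(\varphi(k)+2)+\varphi(k)+1. \]
As $\varphi(k)\geq\varphi(1)>0$, this is at most a constant multiple of $\varphi(k)$.
\end{proof}

The following properties of the differences $d_j$ are well known (see \cite{BrS} and \cite{BeL}). We include the arguments for completeness.

\begin{lemma}\label{diff}
$(i)$ For all $k\geq1$ and all signs $\varepsilon_1,\dots,\varepsilon_k$, we have $\sigma(k)\leq2\|\sum_{j=1}^k\varepsilon_jd_j\|$.\\
$(ii)$ If $(e_j)$ is not equivalent to the unit vector basis of $\ell_1$, then $\lim_k\sigma(k)/k=0$.
\end{lemma}

\begin{proof}
We claim that deleting a term from a finite sum $z=\sum_ja_jd_j$ does not increase its seminorm. Fix $i$ and $N\geq1$. Since the seminorm is spreading, each of the vectors
\[ \sum_{j<i}a_jd_j+a_i(e_{2i-2+l}-e_{2i-1+l})+\sum_{j>i}a_jd_{j+N},\qquad1\leq l\leq N, \]
has the same seminorm as $z$. In their average, the middle terms telescope to $a_i(e_{2i-1}-e_{2i-1+N})/N$. Thus $\|\sum_{j\neq i}a_jd_j\|\leq\|z\|+2A|a_i|/N$, which proves the claim. Assertion $(i)$ follows by separating the positive signs from the negative ones.

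$(ii)$ The function $\sigma$ is subadditive, so $\sigma(k)/k$ converges to some $c\geq0$. Suppose that $c>0$, and let $a_1,\dots,a_k\geq0$. For every $N\geq1$,
\[ \Big\|\sum_{j=1}^ka_jd_j\Big\|\geq\frac1N\Big\|\sum_{i=0}^{N-1}\sum_{j=1}^ka_jd_{i+j}\Big\|. \]
The double sum differs from $(\sum_ja_j)\sum_{l=1}^Nd_l$ by a vector whose seminorm is bounded independently of $N$. Letting $N\to\infty$, we get $\|\sum_ja_jd_j\|\geq c\sum_ja_j$. For coefficients of arbitrary signs, the claim then gives
\[ \frac c2\sum_{j=1}^k|a_j|\leq\Big\|\sum_{j=1}^ka_jd_j\Big\|\leq2\Big\|\sum_{j=1}^ka_je_j\Big\|. \]
So $(e_j)$ is equivalent to the unit vector basis of $\ell_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x_n)$ be the given sequence. By Lemma \ref{diff} $(ii)$, the number $K_\varepsilon=\sup_{k\in\N}(\sigma(k)-\varepsilon k)$ is finite and non-negative for each $\varepsilon>0$. Then
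\[ \varphi(u)=\sqrt u+\inf_{\varepsilon>0}(\varepsilon u+K_\varepsilon) \]
is an unbounded gauge, and $\sigma(k)\leq\varphi(k)$ for all $k$. We conclude with Lemma \ref{extract} and Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
As $E$ is not reflexive, it contains a bounded sequence $(x_n)$ with no weakly convergent subsequence. Since $E$ is weakly closed, $(x_n)$ has no subsequence converging weakly in $X$ either. We may assume that it generates a spreading model.

If $E$ has type $p$ with constant $T$, then the type inequality passes to the spreading model. Averaging over the signs in Lemma \ref{diff} $(i)$ gives $\sigma(k)\leq4ATk^{1/p}$.

Suppose next that $E$ belongs to $\Np$ with constant $K$, where $p\in(1,\infty]$. Fix $k\geq1$, $N\in\N$ and $\varepsilon>0$. We choose indices $N\leq n_1<\dots<n_{2k}$ and vectors $y_1,\dots,y_k$ inductively. At step $j$, let $E_j\in\cof(E)$ be the subspace that the definition of $\Np$ provides in response to the vectors $y_i/(2A+\varepsilon)$, $i<j$. The image of $(x_n)$ in the finite-dimensional space $E/E_j$ has a Cauchy subsequence. So we can find $n_{2j-1}<n_{2j}$, as large as we wish, and $y_j\in E_j$ such that
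\[ \|x_{n_{2j-1}}-x_{n_{2j}}-y_j\|\leq\varepsilon. \]
In particular $y_j/(2A+\varepsilon)\in B_{E_j}$. After $k$ steps,
\[ \Big\|\sum_{j=1}^k(x_{n_{2j-1}}-x_{n_{2j}})\Big\|\leq(2A+\varepsilon)Kk^{1/p}+k\varepsilon. \]
Since $N$ and $\varepsilon$ are arbitrary, $\sigma(k)\leq2AKk^{1/p}$.

In case $(i)$, $\sigma$ is thus dominated by a multiple of the gauge $u\mapsto u^{1/p}$. In case $(ii)$, $\sigma$ is bounded, so it is dominated by a multiple of any given unbounded gauge. In both cases, Lemma \ref{extract} and Theorem \ref{general} give the result.

In case $(iii)$, let $(u_n)_{n\in\N}$ be a basis of $E$ equivalent to the unit vector basis of $c_0$, and take $x_n=u_0+\dots+u_n$. This sequence has no weakly convergent subsequence, and the coordinates of its alternating sums belong to $\{-1,0,1\}$. Theorem \ref{general} therefore applies with a constant gauge.
\end{proof}

\begin{rmk}
$1)$ Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} gave an example of an asymptotic-$c_0$ space which is quasi-reflexive and not reflexive. A construction of Schlumprecht, presented by Fovelle in \cite[Sections 4 and 5]{Fov}, associates with each Banach space $V$ with separable dual a separable asymptotic-$c_0$ space $Z_V$ such that $Z_V^{**}=Z_V\oplus V^*$. All these spaces have a separable bidual and are asymptotic-$c_0$, so they contain neither $c_0$ nor any $\ell_p$, and the results of Hamad and Zhang do not apply to them. By Theorem \ref{moduli} $(ii)$, for $V\neq\{0\}$ and for the space of \cite{BLMS}, the ball and the sphere are homeomorphic through a map which is $\alpha$-H\"older in both directions for every $\alpha<1$.\\
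$2)$ For a constant gauge, the map $H$ of Theorem \ref{general} is bi-Lipschitz on all of $X$, by homogeneity. The proof of Corollary \ref{codim} then shows that a space containing $c_0$ is Lipschitz isomorphic to its hyperplanes. This applies to the spaces $C(K)$ of Koszmider \cite{Kos}, which are not linearly isomorphic to their hyperplanes.
\end{rmk}

\subsection{Related questions}
By Theorem \ref{main}, if $B_X$ and $S_X$ are not uniformly homeomorphic, then every bounded sequence in $X$ has a subsequence that either converges weakly or generates an $\ell_1$ spreading model. In particular, only the reflexive case is left among asymptotic-$c_0$ spaces. By \cite{BLMS}, the reflexive asymptotic-$c_0$ spaces are characterized by a concentration inequality for Lipschitz maps on the Hamming graphs. The first example to examine is the original space $T^*$ of Tsirelson \cite{Tsi}.

\begin{pb}
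Are $B_{T^*}$ and $S_{T^*}$ uniformly homeomorphic?
\end{pb}

We also do not know whether the gauge in Theorem \ref{moduli} $(ii)$ has to be unbounded.

\begin{pb}
Are the ball and the sphere of every non-reflexive asymptotic-$c_0$ space bi-Lipschitz homeomorphic?
\end{pb}

\end{document}
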